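\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tG}{\widetilde{G}}

\begin{document}

\title{The Automorphism Groups of Nilpotent Covers of the Line\\ with One Wild Point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guralnick, Malmskog, and Pries proved that every automorphism of a generalized Giulietti--Korchm\'aros curve, other than the original one, fixes the point at infinity. We decide when this happens for an arbitrary nilpotent Galois cover of the projective line which is totally and wildly ramified at infinity and tame elsewhere. There is no restriction on the characteristic, the $p$-rank, or the size of the automorphism group. Every exception is a central cyclic cover of a curve on an explicit list. For Harbater--Katz--Gabber curves, the exceptions are exactly certain cyclic quotients of the Hermitian, Giulietti--Korchm\'aros, and Skabelund curves. The proofs do not use the classification of finite simple groups.\\
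keywords: automorphism, wild ramification, Katz--Gabber cover, Deligne--Lusztig curve.\\
MSC: 14H37, 14H30, 11G20.
\end{abstract}

\section{Introduction}

In this paper, we study a class of wildly ramified covers of the projective line and classify those for which some automorphism moves the point at infinity. Throughout, $k$ is an algebraically closed field of characteristic $p>0$, curves are smooth, projective, and connected over $k$, and $q$ is a power of $p$. A \emph{one-point cover} is a Galois cover of $\PP^1$ which is branched only at $\infty$ and whose group is a nontrivial $p$-group. Such a cover is totally ramified above $\infty$.

The motivating examples are the maximal curves of \cite{GK09, GGS},
\[
\mathcal{C}_h:\quad x^q+x=y^{q+1},\qquad y^{q^2}-y=z^{(q^h+1)/(q+1)},\qquad h\geq 3 \text{ odd}.
\]
These are one-point covers of the $z$-line. The main theorem of Guralnick, Malmskog, and Pries \cite[Thm.\ 1.1]{GMP}, also proved in \cite{GOS}, says that for $h>3$ the group $\Aut(\mathcal{C}_h)$ fixes the point at infinity and has order $q^3(q^h+1)(q-1)$. For $h=3$, it has no fixed point.

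To state our results, let $\Y$ be one of the following Deligne--Lusztig curves. In the Suzuki case $q=2q_0^2\geq 8$, and in the Ree case $q=3q_0^2\geq 3$.
\[
\begin{array}{l|l|c|c|c|c}
\text{type} & \Y & r & n & m & \tG\\ \hline
\text{linear} & \PP^1_y & q & q & q+1 & \mathrm{SL}_2(q)\\
\text{Hermitian} & x^q+x=y^{q+1} & q^2 & q^3 & q^2-q+1 & \mathrm{SU}_3(q)\\
\text{Suzuki} & x^q-x=y^{q_0}(y^q-y) & q & q^2 & q-2q_0+1 & \mathrm{Sz}(q)\\
\text{Ree} & x^q-x=y^{q_0}(y^q-y),\ \ x_1^q-x_1=y^{2q_0}(y^q-y) & q & q^3 & q-3q_0+1 & {}^2G_2(q)
\end{array}
\]
For $d$ prime to $p$, let $\Y_d$ be the cyclic cover of $\Y$ given by
\[
z^d=y^r-y.
\]
According to the type, $\Y_m$ is a Hermitian curve, the curve $\mathcal{C}_3$, or one of Skabelund's curves \cite{Sk}.

\begin{theorem}\label{Tmain}
Let $\X$ have genus at least $2$ and let $\X\to\PP^1$ be a Galois cover with nilpotent group. Suppose that it is totally and wildly ramified at a point $P$ and at most tamely ramified elsewhere. If $A=\Aut(\X)$ does not fix $P$, then $A$ has a central cyclic subgroup $M$, of order prime to $p$ and fixing $P$, such that one of the following holds:
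\begin{enumerate}
\item $\X/M\cong\PP^1$;
\item $p\leq 3$ and $\X/M$ is the supersingular curve of genus $1$;
\item $\X/M\cong\Y_d$ with $d\mid m$, and its quotient by a Sylow $p$-subgroup of $A/M$ is rational;
\item $p=2$, $\X/M$ is a Fermat curve of odd degree $a\geq5$, and $A/M$ is the usual group $(\ZZ/a)^2\rtimes S_3$.
\end{enumerate}
\end{theorem}

The converse is Proposition \ref{Pconverse}. The curves satisfying the hypothesis are the normalized fiber products of an arbitrary one-point cover of the $u$-line with an arbitrary cover $z^c=f(u)$, where $f$ is a polynomial and $c$ is prime to $p\deg f$. They include the maximal curves of Beelen and Montanucci \cite{BM}, all quotients of $\mathcal{C}_h$ by $p$-groups that have genus at least $2$, and many curves of positive $p$-rank. When the tame part is absent, the exceptions have no moduli.

\begin{theorem}\label{Tonepoint}
Let $\X\to\PP^1$ be a one-point cover, where $\X$ has genus at least $2$. Then $\Aut(\X)$ moves the point at infinity if and only if $\X\cong\Y_d$ for some $\Y$ in the table and some $d\mid m$.
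\end{theorem}

The next result contains \cite[Thm.\ 1.1]{GMP} as the Hermitian case with $d=(q^h+1)/(q+1)$.

\begin{theorem}\label{TYd}
Let $\Y$ be of Hermitian or Suzuki type, or of Ree type with $q>3$. Let $d\geq2$ be prime to $p$. The stabilizer in $\Aut(\Y_d)$ of the point at infinity is $Q\rtimes\Sigma$, where $|Q|=n$ and $\Sigma$ is cyclic of order $d(r-1)$. It equals $\Aut(\Y_d)$ if $d\nmid m$, and has index $n+1$ if $d\mid m$.
\end{theorem}

Stichtenoth \cite{Sti} settled the fixed point problem for curves $\Phi(y)=f(z)$ with $\Phi$ additive and $p\nmid \deg f$. Bleher, Chinburg, Poonen, and Symonds raised it for all Harbater--Katz--Gabber curves and solved it for solvable groups of automorphisms \cite[Question 1.7, Thms.\ 1.8 and 1.11]{BCPS}. The Harbater--Katz--Gabber curves of positive genus are one-point covers, so Theorem \ref{Tonepoint} removes the solvability hypothesis. Giulietti and Korchm\'aros obtained related results when the wild inertia group, or the automorphism group of a curve of $2$-rank zero, is large compared to the genus \cite{GK10a, GK10b}.

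The closest result is due to Tafazolian \cite{Ta}. For odd $p$, he classifies the curves of $p$-rank zero and genus $g$ having more than $24g(g-1)$ automorphisms with no common fixed point, and for $g\geq4$ he finds curves $\Y_d$ of linear, Hermitian, and Ree type. His bound excludes $\mathcal{C}_3$ and Skabelund's covers. The groups in Theorem \ref{TYd} were known for special values of $d$; see \cite{GK09, GMP, GOS, MTZ, GMQZ, Ta}. We do not treat covers with several wild points, or non-nilpotent covers with more than one tame branch point.

The proof is organized as follows. In Section \ref{Swild}, we show that the hypotheses pass to a Sylow $p$-subgroup, and that one-point covers give doubly transitive actions. This identifies the group, but not the curve. The main new idea, in Section \ref{Sonepoint}, is that after a Kummer base change the conjugates of $1/z$ satisfy a common first order differential equation. This forces them to span the natural module of $\tG$ and determines the curve, by one argument for all four types. In Section \ref{Snilpotent}, an induction based on the Riemann--Hurwitz formula reduces Theorem \ref{Tmain} to the case of one-point covers.

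\section{Curves with one wild orbit}\label{Swild}

\subsection{Geometry of $\Y_d$}\label{SYd}

We refer to \cite[Chapter IV]{Serre} for ramification theory. If $\sigma\neq1$ is an automorphism of $p$-power order fixing a point with uniformizer $\pi$, its \emph{jump} is $j(\sigma)=\mathrm{ord}(\sigma\pi-\pi)-1\geq1$. Let $\X\to\PP^1_z$ be a one-point cover with group $S$, and let $d$ be prime to $p$. Write $\X_d$ for the curve obtained by adjoining $z^{1/d}$. It is Galois over $\PP^1_z$ with group $S\times\mu_d$. It is a one-point $S$-cover of the $z^{1/d}$-line, and its jumps are $d$ times those of $\X$.

We use the following facts about the curves $\Y$; see \cite[Chapter 12]{HKT}, \cite{HP}, and, for the Ree curve with $q=3$, \cite{MZ}. The group $\tG/Z(\tG)$ acts on $\Y$ and is doubly transitive on the $n+1$ points of $\Y(\F_r)$. The function $y^r-y$ makes $\Y$ a one-point cover, whose group $Q$ is a Sylow $p$-subgroup of $\tG/Z(\tG)$. Its zeros are the affine points of $\Y(\F_r)$. The smallest jump is $1$. In the last three types, the first two proper ramification subgroups of $Q$ have fixed fields $k(y)$ and $k(x,y)$.

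Every element of $\tG/Z(\tG)$ lifts to $\Y_m$. In the linear case, a lift is $(y,z)\mapsto((\alpha y+\beta)/(\gamma y+\delta),\, z/(\gamma y+\delta))$ with $\alpha\delta-\beta\gamma=1$. For the Ree curve with $q=3$ we have $m=1$, and the remaining cases are in \cite{GK09, Sk}. All subgroups of $\mu_m$ are normal in the group of lifts, so the lifts descend to $\Y_d$ for $d\mid m$. Hence $\Aut(\Y_d)$ has no fixed point when $d\mid m$.

\subsection{The Sylow $p$-subgroup}

\begin{notation}\label{Nsetup}
Let $G$ be a finite group of automorphisms of a curve $\X$ of any genus $g$. Suppose that a Sylow $p$-subgroup $S\neq1$ of $G$ fixes a point $P$ and acts freely on $\X-\{P\}$. The stabilizer of $P$ is $I=N_G(S)=S\rtimes T$ with $T$ cyclic. Let $T_0=C_T(S)$, which is central in $I$. We call $(\X,G)$ \emph{admissible} if, in addition, $\X/(S\times T_0)$ is rational. Put
\[
n=|S|,\qquad t=|T|,\qquad \Omega=G\cdot P,\qquad N=|\Omega|,\qquad w=\sum_{1\neq\sigma\in S}j(\sigma).
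\]
Let $M(G)$ be the largest subgroup of $T_0$ which is normal in $G$.
\end{notation}

Let $O^{p'}(G)$ denote the subgroup generated by the conjugates of $S$. By the Frattini argument, $G=O^{p'}(G)I$, so $M(G)$ is central in $G$. If $G\neq I$, it is the kernel of the action on $\Omega$. If $(\X,G)$ is admissible, then so is $(\X/M(G),G/M(G))$, and $M(G/M(G))=1$.

\begin{lemma}\label{Lsylow}
Let $G\subset\Aut(\X)$ be a finite group containing $Q\times C$, where $Q\neq1$ is a $p$-group and $p\nmid|C|$. Suppose that $Q\times C$ fixes $P$, that $Q$ acts freely on $\X-\{P\}$, and that $\X/(Q\times C)$ is rational. Then $(\X,G)$ is admissible.
\end{lemma}

\begin{proof}
Let $S$ be the Sylow $p$-subgroup of the stabilizer of $P$. We use induction on $[S:Q]$. If $S=Q$, then $N_G(S)$ fixes $P$, so $S$ is a Sylow subgroup of $G$. Since $C\subset T_0$, the result follows.

Otherwise, let $Q_1/Q$ be a minimal nontrivial $C$-stable subgroup of $N_S(Q)/Q$. It is an irreducible $\F_p[C]$-module. Let $C_1$ be the kernel of the action of the cyclic group $C$ on it. By coprime action, $C_1$ centralizes $Q_1$.

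We claim that $\mathcal{Z}=\X/(Q\times C_1)$ is rational. This is clear if $C_1=C$. If not, the Frobenius group $(Q_1/Q)\rtimes(C/C_1)$ acts on $\mathcal{Z}$. Each of its irreducible representations which is nontrivial on $Q_1/Q$ has a nonzero $C$-fixed vector. As $\mathcal{Z}/C$ is rational, none of them occurs in the $\ell$-adic cohomology $H^1(\mathcal{Z})$. So $\mathcal{Z}$ and $\mathcal{Z}/Q_1$ have the same genus. The map between them is ramified, and the claim follows.

A $p$-group acting on $\PP^1$ acts freely away from its fixed point. Thus $Q_1$ acts freely on $\X-\{P\}$, and we may replace $Q\times C$ by $Q_1\times C_1$.
\end{proof}

Let $(\X,G)$ be admissible. Then $\X/G$ is rational and $\Omega$ is the only wildly ramified orbit. The different exponent of $\X\to\X/G$ at $P$ is $nt-1+w$. If $e_1,e_2,\ldots$ are the indices of the tame branch points, then
\begin{equation}\label{EHurwitz}
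\frac{2g-2}{|G|}=\frac{w-1}{nt}-1+\sum_i\Bigl(1-\frac1{e_i}\Bigr).
\end{equation}
The different exponent of $\X/T\to\X/I$ at the image of $P$ is $n-1+w/t$, so
\begin{equation}\label{Edivides}
t\mid w.
\end{equation}
When there is at most one tame branch point, let $e$ be its index, with $e=1$ if there is none. Then \eqref{EHurwitz} becomes
\begin{equation}\label{Ekappa}
2g-2=\kappa N/e,\qquad\text{where }\kappa=e(w-1)-nt.
\end{equation}

\subsection{Double transitivity}

Counts similar to the next one appear, for large groups, in \cite{GK10b, Mo, Ta}.

\begin{lemma}\label{Ltwo}
Let $(\X,G)$ be admissible, with $\X/S$ rational and $G\neq I$.
\begin{description}
\item{(i)} There is at most one tame branch point. Moreover $e>t$, $e=t$, or $e<t$ according as $g=0$, $g=1$, or $g\geq2$.
\item{(ii)} If $g\geq2$, then $N=n+1$ and $2g-2=(n+1)(t-e)/e$. There is a coordinate $z$ on $\X/S$ with divisor $\Omega-(n+1)P$ on $\X$, and $T$ acts on $z$ by a faithful character.
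\end{description}
\end{lemma}

\begin{proof}
The Riemann--Hurwitz formula for $S$ gives
\begin{equation}\label{ES}
2g-2=w-1-n.
\end{equation}
This is less than $N(w-1)$, so $\sum(1-1/e_i)<1$ by \eqref{EHurwitz}. Hence there is at most one tame branch point. Combining \eqref{Ekappa} and \eqref{ES} gives
\[
\kappa(N-1)=n(t-e).
\]
Since $\kappa$ has the sign of $g-1$, this proves (i).

If $g\geq2$, then $N-1<nt$, so $I$ has no regular orbit on $\Omega$. Choose a coordinate $z$ on $\X/S$, with pole at $P$, on which $T$ acts by scalars. The only non-regular orbit of $I$ on $\X-\{P\}$ is the fiber $z=0$. So this fiber is $\Omega-\{P\}$, whence $N=n+1$ and $\kappa=t-e$.
\end{proof}

We need the following theorem of Shult and Hering--Kantor--Seitz \cite{Sh, HKS}. The identification of the groups of Ree type was completed in \cite{Bo}.

\begin{theorem}\label{THKS}
Let $G$ be a finite doubly transitive permutation group in which a point stabilizer has a normal subgroup that is regular on the remaining points. Then $G$ has a normal subgroup which is either sharply doubly transitive, or one of $\mathrm{PSL}_2(q)$, $\mathrm{PSU}_3(q)$, $\mathrm{Sz}(q)$, ${}^2G_2(q)$, for some prime power $q$, in its usual action of degree $q+1$, $q^3+1$, $q^2+1$, $q^3+1$.
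\end{theorem}

\section{The automorphism group of a one-point cover}\label{Sonepoint}

In Sections \ref{Srep}--\ref{Sreduce}, $\tG$ is a non-solvable group from the table. This excludes only $\mathrm{SL}_2(2)$, $\mathrm{SL}_2(3)$, and $\mathrm{SU}_3(2)$.

\subsection{Background on representations of $\tG$}\label{Srep}

View $\tG$ in the usual way inside the algebraic group $\mathrm{SL}_2$, $\mathrm{SL}_3$, $\mathrm{Sp}_4$, or $G_2$ \cite[Chapter 13]{Ca}. Let $S$ and $S^-$ be its upper and lower unipotent subgroups and $T$ its diagonal subgroup. The coordinate on the first (short) simple root group is a surjective homomorphism $a:S\to\F_r$. The \emph{natural module} has dimension $2,3,4,7$ over $\F_r$ in the four cases. Let $v_0,v_1,\ldots$ be a basis of weight vectors, in decreasing order of weight. Put $l=1,2,2,3$ in the four cases, and $\theta=pq_0$ in the last two.

\begin{lemma}\label{Lrep}
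\begin{description}
\item{(i)} The group $T$ acts on $v_0$ by an isomorphism $\lambda:T\to\F_r^*$. For $1\leq i\leq l$, it acts on $v_i$ by $\lambda^{1-b_i}$. Here $b_1=m$; $b_2=q+1$, $\theta$, $\theta-1$ in the Hermitian, Suzuki, and Ree cases; and $b_3=1$.
\item{(ii)} For $1\leq i\leq l$, an element of $S$ which fixes $v_0,\ldots,v_{i-1}$ sends $v_i$ into $v_i+\F_rv_0$. Only the identity of $S$ fixes $v_0,\ldots,v_l$.
\item{(iii)} Over $k$, the only nonzero $S^-$-stable subspaces of the natural module are the $\langle v_i,v_{i+1},\ldots\rangle$.
\item{(iv)} Let $S$ act on $\F_r[Y]$ by $\sigma Y=Y+a(\sigma)$. Let $V$ be a nontrivial absolutely irreducible $\F_r[\tG]$-module which is not a Frobenius twist of the natural module. Then $V$ has an $S$-submodule isomorphic to $\langle1,Y^{p^i},Y^{p^j}\rangle$ with $1\leq p^i<p^j<r$, or to $\langle1,Y^{p^i},Y^{2p^i}\rangle$ with $p$ odd.
\end{description}
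\end{lemma}

\begin{proof}
For $\mathrm{SL}_2(q)$ and $\mathrm{SU}_3(q)$, parts (i)--(iii) can be read from the matrices, since $T$ consists of the matrices $\mathrm{diag}(\lambda,\lambda^{-1})$, resp.\ $\mathrm{diag}(\lambda,\lambda^{q-1},\lambda^{-q})$.

In the other cases, let $\alpha$ and $\beta$ be the short and long simple roots. The weights of $v_0,\ldots,v_l$ are $\alpha+\beta/2,\ \beta/2,\ -\beta/2$ for $\mathrm{Sp}_4$, and $2\alpha+\beta,\ \alpha+\beta,\ \alpha,\ 0$ for $G_2$. The root $\alpha$ identifies $T$ with $\F_q^*$, and $\beta=\theta\alpha$ on $T$. Part (i) follows from $(\theta+1)(\theta-1)\equiv1$, resp.\ $(2+\theta)(2-\theta)\equiv1$, modulo $q-1$. An element $\sigma\in S$ is determined by its coordinates on the short positive roots. These roots are the differences between the weight of $v_0$ and those of $v_1,\ldots,v_l$. The coordinate on $\beta$ is $a(\sigma)^\theta$. This gives (ii). If $a(\sigma)\neq0$, then $\sigma$ has a single Jordan block. The same holds for the corresponding element of $S^-$, which gives (iii).

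By Steinberg's theorem \cite{St}, the irreducible modules of $\tG$ in characteristic $p$ are the products $\bigotimes_{p^i<q}L(\omega_i)^{(p^i)}$, with the $\omega_i$ restricted dominant weights. In the Suzuki and Ree cases, the $\omega_i$ are multiples of the highest weight of the natural module. All these modules are defined over $\F_r$. List the coefficients of the $\omega_i$ on the relevant fundamental weights as $c_i\in[0,p-1]$, for $1\leq p^i<r$. For $\mathrm{SU}_3(q)$, the second coefficient of $\omega_i$ receives the index $i+\log_pq$, because the coordinate on the second simple root is $-a(\sigma)^q$.

If $c_i\geq1$, lower the highest weight vector once by the corresponding simple root in the corresponding factor. Together with the highest weight vector, the result spans a copy of $\langle1,Y^{p^i}\rangle$. If $c_i\geq2$, lowering twice gives a copy of $\langle1,Y^{p^i},Y^{2p^i}\rangle$. The hypothesis of (iv) says that $\sum c_i\geq2$, so (iv) follows.
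\end{proof}

\subsection{A rigidity result}

Call $\X$ a \emph{standard $\tG$-curve} if $(\X,\tG)$ is admissible, $\X/S$ is rational, and $\tG$ acts freely outside $\Omega$. Then $e=1$ and $t=r-1>1$. By Lemma \ref{Ltwo}, $2g-2=(r-2)(n+1)$, and there is a coordinate $z$ on $\X/S$, unique up to a scalar, with divisor $\Omega-(n+1)P$.

\begin{proposition}\label{Prigid}
The smallest jump of a standard $\tG$-curve is $m$. Any two standard $\tG$-curves are isomorphic as covers of the $z$-line, after rescaling $z$.
\end{proposition}

\begin{proof}
{\bf Step 1: a differential equation.}
Let $s$ be a coordinate on $\X/\tG$ with its pole below $\Omega$. The divisor of $ds$ is $\tG$-stable and supported on $\Omega$, so it equals $(r-2)\Omega$. The divisor of $dz$ is $(2g-2)P$, so $z^{r-2}dz$ also has divisor $(r-2)\Omega$. Hence $z^{r-2}dz$ is $\tG$-invariant. The solutions $v\in k(\X)$ of
\[
dv=-v^rz^{r-2}\,dz
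\]
therefore form a $\tG$-stable $\F_r$-vector space. One solution is $1/z$. Let $V$ be the $\F_r$-span of its conjugates. The elements of $V$ have at most simple poles, all in $\Omega$. So each $y\in zV$ is regular away from $P$, has a pole of order at most $n+1$ at $P$, and satisfies
\begin{equation}\label{Eode}
z\,\frac{dy}{dz}=y-y^r.
\end{equation}
The following consequence will be used several times.
\begin{quote}
$(*)$ If $y$ satisfies \eqref{Eode} and $f=y^r-y$ lies in $k[z]$, then every exponent in $f$ is $\equiv1\bmod p$.
\end{quote}
Indeed, $df/dz=-dy/dz$, so $z\,df/dz=f$.

\medskip
{\bf Step 2: $V$ is the natural module.}
An $S$-invariant element of $zV$ is a polynomial in $z$ of degree at most $1$. By \eqref{Eode}, it lies in $\F_r$. Thus $V^S$ is the line spanned by $1/z$, and this line generates $V$. Every nonzero submodule of $V\otimes_{\F_r}k$ has a nonzero $S$-fixed vector, so $V$ is absolutely irreducible. It is nontrivial since $\tG$ moves $P$. We exclude the two submodules in Lemma \ref{Lrep}(iv).

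In the first case, there are nonconstant $y,\tilde y\in zV$ such that $f=y^r-y$, $\tilde f=\tilde y^r-\tilde y$, and $\varphi=\tilde y-y^{p^{j-i}}$ are $S$-invariant. So they lie in $k[z]$, and
\[
\tilde f-f^{p^{j-i}}=\varphi^r-\varphi.
\]
By $(*)$, the left side is nonzero and has no exponent divisible by $r$. This is impossible, since the degree of the right side is divisible by $r$.

In the second case, $p$ is odd and $zV$ contains a nonconstant $y$ and an element $y^2+\varphi$, with $f=y^r-y$ and $\varphi$ in $k[z]$. Equation \eqref{Eode} for $y^2+\varphi$ simplifies to
\[
f^2=\varphi-\varphi^r-z\,d\varphi/dz.
\]
The degree of the right side is divisible by $r$, while $\deg f^2\equiv2\bmod p$. This is again impossible.

After composing the action with a field automorphism of $\tG$, we may thus identify $V$ with the natural module in such a way that $v_0=1/z$. Put $y_i=zv_i$.

\medskip
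{\bf Step 3: the first equation.}
Let $P'\in\Omega$ be the fixed point of $S^-$. It is fixed by $T$, and $z$ is a uniformizer there. Expansion at $P'$ embeds $k(\X)$ in $k((z))$. By Lemma \ref{Lrep}(i), all exponents in $y_i\in k[[z]]$ are $\equiv b_i\bmod r-1$, for $1\leq i\leq l$. The irreducible module $V\otimes k$ embeds in $k(\X)$, and its filtration by order at $P'$ is a complete $S^-$-stable flag. By Lemma \ref{Lrep}(iii),
\begin{equation}\label{Eorders}
0=\mathrm{ord}_{P'}\,y_0<\mathrm{ord}_{P'}\,y_1<\mathrm{ord}_{P'}\,y_2<\cdots.
\end{equation}

Now $y_1^r-y_1$ is a nonzero polynomial in $z$ of degree at most $r(n+1)/n$. So its degree is at most $r+1$ in the linear case and at most $r$ in the others. Its exponents are $\equiv m\bmod r-1$ and $\equiv1\bmod p$, and the only such integer in this range is $m$. Rescaling $z$ does not change the $y_i$, so we may assume that
\[
y_1^r-y_1=z^m.
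\]
In particular $\mathrm{ord}_{P'}\,y_1=m$. The jump of $\sigma\in S^-$ is the order at $P'$ of $z(\sigma v_0-v_0)$. By \eqref{Eorders} and Lemma \ref{Lrep}(iii), its smallest value is $m$.

\medskip
{\bf Step 4: the remaining equations.}
Let $\X^\circ$ be a second standard $\tG$-curve, with series $y_i^\circ\in k[[z]]$ normalized in the same way. Then $y_1=y_1^\circ$. Suppose that $2\leq i\leq l$ and that $y_j=y_j^\circ$ for $j<i$. The two actions of $S$ agree on the common subfield $F=k(z,y_1,\ldots,y_{i-1})$. By Lemma \ref{Lrep}(ii), both $y_i^r-y_i$ and $(y_i^\circ)^r-y_i^\circ$ lie in $F$. Each $\sigma\in S$ changes them by the same $\F_r$-linear combination of the $y_j^r-y_j$ with $j<i$.

Let $\delta=y_i-y_i^\circ$. It follows that $\delta^r-\delta$ lies in $F^S=k(z)$. By the bounds on poles, it is a polynomial of degree at most $r$. Since $\delta$ satisfies \eqref{Eode}, by $(*)$ and \eqref{Eorders} each exponent $b$ of this polynomial satisfies
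\[
m<b\leq r,\qquad b\equiv b_i\bmod r-1,\qquad b\equiv1\bmod p.
\]
There is no such $b$. In the Hermitian case, the only candidate is $q+1$, which is at most $m$. In the Suzuki and Ree cases, the candidates are $\theta$, $\theta-1$, and $q$, and none of these is $\equiv1\bmod p$. So $\delta$ is constant, and it vanishes by \eqref{Eorders}.

Finally, Lemma \ref{Lrep}(ii) gives $k(\X)=k(z,y_1,\ldots,y_l)=k(\X^\circ)$.
\end{proof}

Comparing two equivariant covers one central layer at a time, as in Step 4, is also the strategy of \cite{Ta}. There the difference is controlled by weights and Swan conductors.

\subsection{Reduction to standard curves}\label{Sreduce}

\begin{lemma}\label{Lstandard}
Let $(\X,G)$ and $z$ be as in Lemma \ref{Ltwo}(ii), and suppose that $O^{p'}(G)$ is not solvable. Then $O^{p'}(G)$ induces on $\Omega$ a group $\tG/Z(\tG)$ from the table, and $\X_d$ is a standard $\tG$-curve with coordinate $z^{1/d}$ for some $d$ prime to $p$.
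\end{lemma}

\begin{proof}
The group $S$ is regular on $\Omega-\{P\}$, so Theorem \ref{THKS} applies to $G/M(G)$. The normal subgroup it provides has order divisible by $n$, so it contains the image of $O^{p'}(G)$. A sharply doubly transitive group of degree $n+1$ is solvable, because $n$ is a prime power. This proves the first claim. Thus $O^{p'}(G)$ is a central prime-to-$p$ extension of $\tG/Z(\tG)$ which is generated by $p$-elements. The prime-to-$p$ part of the Schur multiplier of $\tG/Z(\tG)$ is $Z(\tG)$ \cite[Section 6.1]{GLS}; for ${}^2G_2(3)=\mathrm{PSL}_2(8).3$, this follows from the case of $\mathrm{PSL}_2(8)$. Hence $O^{p'}(G)=\tG/Z$ for a central subgroup $Z$.

We first remove the tame branch point. Let $u=z^t$, a coordinate on $\X/I$. Let $s$ be a coordinate on $\X/G$ with its pole below $\Omega$ and, if $e>1$, its zero at the tame branch point. The cover $\X\to\X/I$ is unramified outside $\Omega$, so $s=f(u)^e/u^n$ for a polynomial $f$ with $e\deg f=n+1$. Therefore $s/u$ is an $e$-th power, and
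\[
k(\X)(s^{1/e})=k(\X)(z^{t/e})=k(\X_{d_1}),\qquad d_1=e/\gcd(e,t).
\]
This field is Galois over $k(s^{1/e})$, and its group is a normal subgroup of $G$ of index prime to $p$. By Abhyankar's lemma, the cover is \'etale over $\mathbb{A}^1$. So its group has no nontrivial prime-to-$p$ quotient, and equals $\tG/Z$.

The group $\pi_1(\mathbb{A}^1)$ has cohomological dimension at most $1$ \cite{Serre2}, so its map onto $\tG/Z$ lifts to $\tG$. The lift is surjective because $\tG$ is generated by $p$-elements. This gives a $\tG$-curve $\X'$, \'etale over $\mathbb{A}^1$, with $\X'/Z=\X_{d_1}$. The cyclic cover $\X'/S\to\X_{d_1}/S$ has degree $|Z|$ and is branched only at $z=0,\infty$. Hence $\X'=\X_d$ with $d=d_1|Z|$, and this curve is standard.
\end{proof}

\begin{proposition}\label{Ponepoint}
Let $(\X,G)$ be admissible, with $\X/S$ rational, $g\geq2$, and $G\neq I$. Then $\X\cong\Y_d$ for some $\Y$ in the table and some $d\mid m$. If $O^{p'}(G)$ is not solvable, there is such an isomorphism carrying $S$ to $Q$.
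\end{proposition}

\begin{proof}
By \cite[Thms.\ 1.8 and 1.11]{BCPS}, if a solvable group containing $S$ moves $P$, then either $p=3$ and $\X$ is the curve $z^4=y^3-y$, or $p=2$ and $\X$ is the genus $10$ curve $z^9=(x^2+x)(x^2+x+1)^3$. These are the curves $\Y_m$ of linear type with $q=3$ and of Hermitian type with $q=2$.

Now suppose that $O^{p'}(G)$ is not solvable. By Lemma \ref{Lstandard}, some $\X_c$ is a standard $\tG$-curve. Let $\Y$ be the curve corresponding to $\tG$. Apply the same lemma to $\Y_m$ and the group of lifts in Section \ref{SYd}. It shows that some $\Y_{mc'}$ is a standard $\tG$-curve. Its smallest jump is $mc'$, so $c'=1$ by Proposition \ref{Prigid}.

That proposition now identifies $\X_c$ with $\Y_m$ over the $z$-line of $\Y_m$. All jumps of $\X_c$ are divisible by $c$, so $c\mid m$. Both $\X$ and $\Y_{m/c}$ are the quotient of $\Y_m$ by the unique subgroup of order $c$ in $\mathrm{Gal}(k(\Y_m)/k(z^c))=Q\times\mu_c$. So $\X\cong\Y_{m/c}$, compatibly with $S$ and $Q$.
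\end{proof}

\begin{proof}[Proof of Theorem \ref{Tonepoint}]
The pair $(\X,\Aut(\X))$ is admissible by Lemma \ref{Lsylow}, and $\X/S$ is rational. Proposition \ref{Ponepoint} gives one implication, and Section \ref{SYd} gives the other.
\end{proof}

\subsection{The automorphism group of $\Y_d$}

\begin{proof}[Proof of Theorem \ref{TYd}]
Use Notation \ref{Nsetup} for $G=\Aut(\Y_d)$. Both $\Y_d/Q$ and $\Y_d/S$ are rational. Comparing \eqref{ES} for $Q$ and for $S$ shows that the elements of $S-Q$ have jump $1$. The jumps of $Q$ are at least $d\geq2$, so $Q$ is the second ramification group of $I$. Thus $I/Q$ acts on $z$ by affine maps, and $I$ preserves the fields $k(z,y)$ and $k(z,y,x)$.

The group $T$ acts on the first ramification quotient of $Q$, which has order $r$, by the $d$-th power of a faithful character. So $t\mid d(r-1)$. The maps $(y,z)\mapsto(\zeta^dy,\zeta z)$ with $\zeta^{d(r-1)}=1$ extend to $\Y_d$, so $t=d(r-1)$.

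We next show that $S=Q$. Put $\theta=q$ and $v=x$ in the Hermitian case, and $\theta=pq_0$ and $v=y^{\theta+1}-x^\theta$ otherwise. Then $\theta<r$ and $v^r-v=y^\theta z^d$. Suppose that $\tau\in S$ sends $z$ to $z+b$ with $b\neq0$. Conjugation by $\tau$ is trivial on each ramification quotient. Hence $\varphi=\tau y-y$ lies in $k[z]$, and $\tau v-v$ lies in $k(z,y)$. From $\varphi^r-\varphi=(z+b)^d-z^d$ we get $r\deg\varphi=d-1$. The element $u=\tau v-v-y^\theta\varphi$ of $k(z,y)$ satisfies
\[
u^r-u=\varphi^\theta(z+b)^d-z^{d\theta}\varphi^r.
\]
The right side has degree $d\theta+d-1$, which is divisible by neither $d$ nor $r$.

On the other hand, $\sigma\mapsto\sigma u-u$ is a homomorphism from $\mathrm{Gal}(k(z,y)/k(z))=\F_r$ to $\F_r$. So $u=\sum_{p^i<r}c_iy^{p^i}+u_0$ with $c_i\in\F_r$ and $u_0\in k[z]$. Then $u^r-u=\sum c_iz^{dp^i}+u_0^r-u_0$ has degree divisible by $d$ or by $r$. This contradiction proves that $S=Q$.

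If $d\mid m$, then $G\neq I$, and the index is $n+1$ by Lemma \ref{Ltwo}. Conversely, suppose that $G\neq I$. If $O^{p'}(G)$ is solvable, then $\Y_d$ is one of the two curves in the proof of Proposition \ref{Ponepoint}. Comparing genera shows that $\Y$ is Hermitian with $q=2$ and $d=3=m$. Otherwise, $(\Y_d,Q)\cong(\Y'_{d'},Q')$ for some $\Y'$ in the table and some $d'\mid m'$. The smallest jumps give $d=d'$. The groups $Q$ attached to different curves in the table are not isomorphic, so $m=m'$.
\end{proof}

\section{The automorphism group of a nilpotent cover}\label{Snilpotent}

\subsection{The centralizer of the Sylow $p$-subgroup}

Let $p=2$, and let $\X$ be the Fermat curve of odd degree $a\geq5$ with the group $G=(\ZZ/a)^2\rtimes S_3$. We call $(\X,G)$ a \emph{Fermat pair}. The transposition of the first two coordinates fixes only $(1:1:0)$. The stabilizer of this point is cyclic of order $2a$ and has rational quotient. So the pair is admissible with $t=a$. It has one tame branch point, of index $3$.

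When $S$ contains $(\ZZ/p)^2$, the normality of $T_0$ is part of \cite[Thm.\ 3.19]{GMP}, which relies on the classification of finite simple groups. The following argument applies to every $S$.

\begin{proposition}\label{Pnormal}
Let $(\X,G)$ be admissible, with $g\geq2$, $G\neq I$, and $M(G)=1$. Then either $T_0=1$ or $(\X,G)$ is a Fermat pair.
\end{proposition}

\begin{proof}
We use induction on $|G|$. Suppose that $T_0\neq1$. Let $H$ be maximal among the groups $N_G(U)$ with $1\neq U\subset T_0$. Then $I\subset H\neq G$. Put
\[
D=M(H),\qquad \mu=|D|>1,\qquad \nu=[G:H]>1,\qquad \X'=\X/D,\qquad t'=t/\mu.
\]
By maximality, $N_G(U)=H$ for every $1\neq U\subset D$. Since $D$ is cyclic, it follows that
\begin{equation}\label{ETI}
D\cap\gamma D\gamma^{-1}=1\qquad\text{for }\gamma\in G-H.
\end{equation}

\medskip
{\bf Step 1: the cover $\X'\to\X/H$.}
This cover has at most one tame branch point. Its index $e'$, taken to be $1$ if there is none, satisfies
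\begin{equation}\label{Ecases}
\begin{array}{ll}
e'=t' & \text{if } H=I \text{ or } g(\X')=1,\\
e'<t' & \text{if } H\neq I \text{ and } g(\X')\geq2,\\
e'>t' & \text{if } H\neq I \text{ and } g(\X')=0.
\end{array}
\end{equation}
Indeed, if $H=I$, then $D=T_0$ and $\X'/S\to\X/H$ is a cyclic cover of degree $t'$ between rational curves. If $H\neq I$, then either $\X'/S$ is rational or $(\X',H/D)$ is a Fermat pair. This is automatic for $g(\X')\leq1$ and holds by induction otherwise. In the first case Lemma \ref{Ltwo}(i) applies, and in the second $e'=3<t'$.

We also record that
\begin{equation}\label{Edihedral}
\text{if } e'=t, \text{ then } p=2,\ \X'\cong\PP^1,\ D=T, \text{ and } H/D \text{ is dihedral of order } 2t.
\end{equation}
To see this, note that $H/D$ acts on $\X'\cong\PP^1$ with no fixed point, by \eqref{Ecases}. By Dickson's theorem \cite{VM}, there are three possibilities. The group is $\mathrm{PSL}_2(q)$ or $\mathrm{PGL}_2(q)$ with $q>2$ and $e'/t'=(q+1)/(q-1)$; or it is $A_5$ with $p=3$ and $e'/t'=5/2$; or it is dihedral of order $2e'$ with $p=2$ and $t'=1$. Since $e'/t'=\mu$ is an integer, the only non-dihedral case is $q=3$, $\mu=2$. But then $D$ is generated by the hyperelliptic involution, which contradicts $M(G)=1$.

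\medskip
{\bf Step 2: comparing the branch points of $H$ and $G$.}
If $e'>1$, call the $H$-orbit in $\X$ above the tame branch point of $\X'\to\X/H$ \emph{special}. Write $G_R$, $H_R$, $D_R$ for the stabilizers of a point $R$.

Let $R\notin H\cdot P$ be a point with $D_R\neq1$. If $R=\gamma P$, then $D_R\subset\gamma D\gamma^{-1}$, because $I$ has only one subgroup of each order dividing $\mu$. This contradicts \eqref{ETI}. So $R\notin\Omega$ and $G_R$ is cyclic. Hence $G_R\subset N_G(D_R)=H$. If the orbit of $R$ is not special, then even $G_R\subset D$. By \eqref{ETI}, and since at most one orbit is special, distinct $H$-orbits of such points $R$ lie above distinct tame branch points of $\X\to\X/G$. Call these branch points \emph{matched}.

Put $\chi=(2g-2)/|G|>0$, and subtract \eqref{EHurwitz} for $G$ from \eqref{EHurwitz} for $H$. The wild terms and the matched terms cancel. The difference $(\nu-1)\chi$ is positive, so the special orbit exists and $D$ acts freely on it. Thus $e'>1$, every matched point has an inertia group contained in $D$, and
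\begin{equation}\label{Ecompare}
(\nu-1)\chi=1-\frac1{e'}-\sum_{\text{unmatched}}\Bigl(1-\frac1{e_i}\Bigr).
\end{equation}
The set $\Omega$ consists of $H\cdot P$, some number $c$ of regular $H$-orbits, and $\varepsilon\in\{0,1\}$ special orbits. Therefore
\begin{equation}\label{Enu}
\nu-1=nt(c+\varepsilon/e'),\qquad\text{and } e'\mid t \text{ if } \varepsilon=1.
\end{equation}

Suppose that $\X\to\X/G$ has at least two tame branch points. Then \eqref{EHurwitz}, \eqref{Ecompare}, and \eqref{Enu} give
\[
(w-1)(c+\varepsilon/e')\leq1-1/e',
\]
and equality requires that the tame indices equal $2$. As $w\geq t\geq2$, we get $c=0$, $\varepsilon=1$, and $w\leq e'$. But $e'\mid t\mid w$, so equality holds and $e'=t$. By \eqref{Edihedral}, $p=2$, so $2$ is not a tame index. This contradiction shows that there is at most one tame branch point. So $\chi=\kappa/(ent)$ as in \eqref{Ekappa}, with $\kappa\geq1$.

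\medskip
{\bf Step 3: there is no matched point.}
In this case \eqref{Ecompare} reads $(ce'+\varepsilon)\kappa=e'-e$. Hence $c=0$, $\varepsilon=1$, and $\kappa=e'-e$, that is, $ew=nt+e'$. By \eqref{Edivides}, $t\mid e'$, so $e'=t$. Now \eqref{Edihedral} applies, and $n=2$ and $\nu=3$.

The cyclic cover $\X\to\X'$ of degree $t$ is ramified exactly at the $t$ points of $H\cdot P$. Their images are the $t$-th roots of unity in a suitable coordinate $y$. They have the same Kummer exponent, because $D$ is central in $H$. So $\X$ is the Fermat curve $z^t=y^t-1$, and $H$ contains the diagonal group $(\ZZ/t)^2$ with index $2$. Since $S$ acts nontrivially on $G/H$, this diagonal group is the kernel of the action on $G/H$. The quotient of $G$ by it has order $6$ and faithfully permutes the three branch points of $\X\to\X/(\ZZ/t)^2$. Thus $(\X,G)$ is a Fermat pair.

\medskip
{\bf Step 4: the tame branch point is matched.}
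We show that this is impossible. Here $e\mid\mu$, so $\kappa/e=w-1-nt/e$ is a positive integer which is $\equiv-1\bmod t/e$. Equation \eqref{Ecompare} reads $(ce'+\varepsilon)(\kappa/e)=e'-1$. Hence
\[
c=0,\qquad \varepsilon=1,\qquad \kappa/e=e'-1,\qquad (t/e)\mid e'.
\]
So $H$ has two orbits on $\Omega=G/I$, and $I$ is transitive on the $\nu-1=nt/e'$ nontrivial cosets of $H$.

We claim that $D$ acts freely on these cosets. Let $K\subset H$ be the kernel of the action on $G/H$. Since $D$ is central in $I$, the stabilizer in $D$ of each nontrivial coset is $U=D\cap K$. Suppose that $U\neq1$. Then the normal subgroup $C_G(K)$ lies in $N_G(U)=H$, and hence in $K$. Since $D\subset C_G(K)$, all conjugates of $D$ lie in $H$. The tame orbit of $G$ then splits into $\nu$ ramified $H$-orbits. But by Step 2 it contains only one, as the special orbit lies in $\Omega$. This proves the claim.

Thus $\mu\mid t/e'$, that is, $e'\mid t'$. Since also $t'\mid(t/e)\mid e'$, we obtain
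\[
e'=t',\qquad e=\mu,\qquad \nu=1+n\mu,\qquad w=t'(n+1).
\]
By \eqref{Ecases}, either $H=I$ or $g(\X')=1$.

Suppose that $H=I$. Then $G$ acts faithfully on $\Omega$, and the normal subgroup $S\times D$ of $I$ is regular on $\Omega-\{P\}$. Its order is not a prime power. By Theorem \ref{THKS}, $G$ has a regular normal subgroup, with complement $I$. So $G$ maps onto the cyclic group $I/(S\times D)$ of order $t'>1$, and the tame inertia groups lie in the kernel. This gives a nontrivial tame cover of $\PP^1$ with one branch point, which cannot exist.

Suppose that $H\neq I$ and $g(\X')=1$. The jumps of $\X'$ are those of $\X$ divided by $\mu$, so \eqref{ES} gives $w/\mu=n+1$. Hence $t'=\mu$. Since $[H:I]\geq n+1\geq3$,
\[
2g-2=(\mu-1)\,\nu\,[H:I]\geq3(\mu-1)(2\mu+1)>2\mu^2.
\]
By \eqref{ETI}, $k(\X)$ is generated by two subfields of genus $1$ and index $\mu$. The Castelnuovo--Severi inequality gives $g\leq2\mu+(\mu-1)^2=\mu^2+1$, a contradiction.
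\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{Tmain}]
The Galois group has the form $Q\times C$ of Lemma \ref{Lsylow}, so $(\X,A)$ is admissible. Let $M=M(A)$. It is cyclic and central, has order prime to $p$, and fixes $P$. The pair $(\X/M,A/M)$ is admissible, $A/M$ moves the image of $P$, and $M(A/M)=1$.

If $\X/M$ has genus $0$, we are in case (1). If it has genus $1$, it is a one-point cover with group $S$. Then it is supersingular by the Deuring--Shafarevich formula, and $p\leq3$ because it has an automorphism of order $p$ with a fixed point.

If $\X/M$ has genus at least $2$, apply Proposition \ref{Pnormal}. Either we are in case (4), or the group $T_0$ of $A/M$ is trivial. In the latter case $(\X/M)/S$ is rational, and Proposition \ref{Ponepoint} gives case (3).
\end{proof}

The last result shows that the conditions in Theorem \ref{Tmain} are also sufficient.

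\begin{proposition}\label{Pconverse}
Let $L$ be a finite group of automorphisms of a curve $\mathcal{Z}$, with $p\mid|L|$ and with no fixed point. Suppose that $(\mathcal{Z},L)$ satisfies one of the conditions (1)--(4) imposed on $(\X/M,A/M)$ in Theorem \ref{Tmain}. Let $\X\to\mathcal{Z}$ be a cyclic cover of degree prime to $p$ to which all elements of $L$ lift, and which is totally ramified above the wild points of $L$. Then $\X$ is a nilpotent Galois cover of $\PP^1$ ramified as in Theorem \ref{Tmain}, and $\Aut(\X)$ has no fixed point.
\end{proposition}

\begin{proof}
A Sylow $p$-subgroup $S$ of $L$ fixes one point and acts freely elsewhere. In cases (1)--(3), this holds because $\mathcal{Z}$ has $p$-rank zero \cite[Lemma 11.129]{HKT}. Let $J=S$ in these cases, and let $J$ be the stabilizer of that point in case (4). Then $\mathcal{Z}/J$ is rational.

The group of all lifts of elements of $J$ fixes a point of $\X$, and its Sylow $p$-subgroup is normal and acts freely elsewhere. In cases (1)--(3), the covering group is a normal complement. In case (4), the Sylow subgroup has order $2$ and is central. So the group of lifts is nilpotent. A fixed point of $\Aut(\X)$ would lie above a fixed point of $L$, so there is none.
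\end{proof}

\end{document}
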